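\documentclass[runningheads,11pt]{llncs}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\oeps}{1+\eps}
\newcommand{\prob}{\textsf{ums}}
\newcommand{\obj}{\mathit{obj}}

\begin{document}
\title{A Simpler EPTAS for Load Balancing on Uniformly Related Machines with a Non-renewable Resource}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Simpler EPTAS for Load Balancing with a Non-renewable Resource}
\authorrunning{}
\institute{}
\maketitle

\begin{abstract}
We study non-preemptive scheduling on uniformly related machines when the jobs draw on a common non-renewable resource that is delivered at known dates. The cost of a schedule is a convex combination of its makespan and the sum of the $\phi$-th powers of the machine loads. Jaykrishnan and Levin showed that this problem admits an EPTAS. We give a short proof of their theorem. It uses no configurations and no variables for individual jobs, it leaves the delivery dates unrounded, and it bounds all the work left over by the rounding of its mixed-integer program with one estimate. As a by-product, the dependence of the running time on the accuracy drops from doubly exponential to $2^{\mathrm{poly}(1/\eps)}$.
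\end{abstract}

\section{Introduction}
An instance $I$ of problem \prob\ consists of $n\geq 1$ jobs, $m$ machines, and the deliveries of one non-renewable resource. Job $j$ has size $p_j>0$ and requirement $d_j\geq 0$. Machine $i$ has speed $s_i>0$ and needs $p_j/s_i$ time to process job $j$. After scaling sizes and speeds by a common factor, the largest speed is $1$. The $k$-th delivery brings $q_k\geq 0$ units of the resource at date $u_k\geq 0$, so the supply up to time $t$ is $Q(t)=\sum_{k:u_k\leq t}q_k$. The data are rational, and $|I|$ is their encoding length.

A schedule gives every job a machine and a non-negative starting time. Jobs run without interruption, and each one consumes its requirement when it starts. The schedule is \emph{feasible} if jobs on a common machine do not overlap and
\begin{equation}\label{eq:resource}
\sum_{j:\ j\text{ starts at or before }t} d_j\ \leq\ Q(t)\qquad\text{for all } t\geq 0 .
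\end{equation}
Both sides are step functions, so it is equivalent to count only the starts and deliveries strictly before $t$, as is done in \cite{JL21}. A feasible schedule exists exactly when $\sum_j d_j\leq\sum_k q_k$, and we assume this.

The \emph{load} $\Lambda_i$ of machine $i$ is the time at which its last job ends, or $0$ if it has no job. Given a rational $\psi\in[0,1]$ and a rational constant $\phi>1$, we seek a feasible schedule $\sigma$ that minimizes the cost
\[
\obj(\sigma)=\psi\max_i\Lambda_i+(1-\psi)\sum_i\Lambda_i^{\phi}.
\]
Jaykrishnan and Levin \cite{JL21} proved that \prob\ has an EPTAS. We give a simpler proof of this result, with a better running time (Theorem~\ref{thm:main}).

\paragraph{Definitions of approximation schemes.}
A polynomial time approximation scheme (PTAS) finds, for each fixed $\eps>0$ and in polynomial time, a feasible solution whose cost is within a factor $\oeps$ of the optimum. The scheme is \emph{efficient} (an EPTAS) if its running time is $f(1/\eps)\cdot|I|^{O(1)}$, where $f$ is computable and the exponent does not depend on $\eps$.

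\paragraph{Notation and preliminaries.}
Throughout, $r=1/\eps$ is an integer and $r\geq 8$. A \emph{power} is an integer power of $\oeps$. We often use two evident facts. Delaying jobs preserves \eqref{eq:resource}. If every load grows by a factor of at most $\lambda\geq 1$, then the cost grows by a factor of at most $\lambda^\phi$.

The only result that we use without proof is the theorem of Lenstra \cite{Lenstra83}, with the running time of Kannan \cite{Kannan87}, on which \cite{JL21} relies as well. Consider a mixed-integer linear program (MILP) with rational data of encoding length $N$, a bounded feasible region, $h$ integer variables, and any number of continuous variables. In time $2^{O(h\log h)}N^{O(1)}$ one can find an optimal solution or decide that the program is infeasible.

\paragraph{Previous work on scheduling with non-renewable resources.}
The subject goes back to Carlier and Rinnooy Kan \cite{CR82} and S{\l}owi\'nski \cite{Slowinski84}. For the makespan on an arbitrary number of identical machines, Gy\"orgyi \cite{Gyorgyi17} gave a PTAS for one resource, while Gy\"orgyi and Kis \cite{GK17} showed that two resources make the problem APX-hard. The scheme of \cite{JL21} covers related machines and the objective above. It is built on a configuration MILP, and its running time is doubly exponential in $1/\eps$. We know of no other proof that \prob\ has an EPTAS.

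\paragraph{Earlier schemes for related machines without the resource.}
For the makespan, Hochbaum and Shmoys \cite{HS88} gave a PTAS, and Jansen \cite{Jansen10} obtained an EPTAS from a MILP in which only a constant number of variables are integral. Berndt et al.\ \cite{BBJMS23} simplified and accelerated this approach, and Jansen \cite{Jansen26} recently gave a still faster scheme in which configurations are replaced by merge operations. Epstein and Levin \cite{EL14} gave an EPTAS for the sum of the $\phi$-th powers of the loads, and Kones and Levin \cite{KL19} treated the convex combination of the two objectives. In these problems a solution is only a partition of the jobs. In \prob\ the starting times matter too, and \eqref{eq:resource} couples them across the machines.

\paragraph{Outline of the scheme.}
We round sizes and speeds (Section~\ref{sec:rounding}) and show that the jobs of every machine can be put into \emph{bags}, which are time intervals with endpoints on a coarse grid (Section~\ref{sec:char}). After a guessing step (Section~\ref{sec:guess}), a MILP counts machines, bags, and jobs of each size (Section~\ref{sec:milp}). We round all these counts down, which cannot violate the resource constraint. Each fractional count loses at most one job or one bag, and the lost jobs are run at the end of the schedule (Section~\ref{sec:use}).

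We keep several ideas of \cite{JL21}, and prove them in the form we need. The makespan is moved to a fast machine, which is guessed and later receives the leftover jobs. The schedule of a machine is delayed by a small fraction of its load. Jobs of equal size are started in order of their requirements. Integrality is imposed only at the largest scales, as already in \cite{Jansen10}. Our other tools are classical: time stretching \cite{Afrati99}, time-indexed constraints \cite{SW92}, greedy coloring of intervals, and a weight function for Next Fit Decreasing in the spirit of \cite{BC81}.

The simplification has three sources. First, one inequality describes the contents of a type of bag, whatever the job sizes are. It replaces the configurations, their feasibility test, and the separate assignment procedures for big and small jobs of \cite{JL21}. Second, resource consumption is written as a monotone convex function of the job counts, so neither periods nor variables for individual jobs are needed. Third, the integer variables are selected by the amount of work that rounding them could lose. One estimate (Lemma~\ref{lem:weights}) then replaces the separate analyses of unassigned jobs and of virtual machines.

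\section{Rounding}\label{sec:rounding}
Let $I'$ arise from $I$ by rounding every size up, and every speed down, to the nearest power. The largest speed is still $1$. Requirements and deliveries are unchanged.

\begin{proposition}\label{prop:round}
A feasible schedule for $I'$ is feasible for $I$, and its cost there is no larger. For every feasible schedule $\sigma$ for $I$, there is a feasible schedule for $I'$ of cost at most $(\oeps)^{2\phi}\obj(\sigma)$.
\end{proposition}
\begin{proof}
The rounding multiplies each processing time by a factor in $[1,(\oeps)^2]$. This gives the first claim. For the second, multiply all starting times of $\sigma$ by $(\oeps)^2$. A job that ran in $[t,t')$ now runs within $[(\oeps)^2t,(\oeps)^2t')$. Hence no overlaps arise, jobs are only delayed, and loads grow by a factor of at most $(\oeps)^2$.
\qed\end{proof}

From now on we work with the rounded instance. Let $P$ and $S$ be its sets of sizes and of speeds, with minima $p_{\min}$ and $s_{\min}$. There are $n(p)$ jobs of size $p$ and $m(s)$ machines of speed $s$. Let $u_{\max}$ be the last delivery date, and put $H=u_{\max}+\sum_jp_j/s_{\min}$.

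\section{Characterization of near-optimal schedules}\label{sec:char}
We first provide a machine that will be able to absorb the leftover jobs.

\begin{lemma}\label{lem:fast}
For every feasible schedule $\sigma$ there is a feasible schedule of cost at most $(\oeps)^\phi\obj(\sigma)$ whose makespan is at most $(\oeps)H$ and is the load of a machine of speed at least $\eps$.
\end{lemma}
\begin{proof}
The whole supply is available from time $u_{\max}$ on, so we may remove all idle time after $u_{\max}$. No load increases, and the makespan $C$ is now at most $H$. Let machine $i$ have load $C$. If $s_i\geq\eps$ we are done. Otherwise the jobs of $i$ have total size at most $\eps C$, and we run them consecutively from time $C$ on a machine $i'$ of speed $1$. This only delays them, and $i'$ now attains the makespan. The two loads $C$ and $\Lambda_{i'}$ are replaced by a load of at most $(\oeps)C$ and a load of $0$, which gives the bound on the cost.
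\qed\end{proof}

\paragraph{Bags and shares.}
A \emph{type} is a tuple $\beta=(s,w,a,b)$, where $s\in S$, $w$ is a power called the \emph{deadline}, and $0\leq a<b\leq r^3$ are integers. A \emph{bag} of type $\beta$ is the time interval $[a\eps^3w,\,b\eps^3w)\subseteq[0,w)$ on a machine of speed $s$. Its \emph{opening time} and its \emph{capacity} are
\[
t_\beta=a\eps^3w\qquad\text{and}\qquad c_\beta=s(b-a)\eps^3w\ \leq\ sw .
\]
Jobs of total size at most $c_\beta$ can be run consecutively inside the bag. For $0<p\leq c$, the \emph{share} of a job of size $p$ in a bag of capacity $c$ is
\[
g(p,c)=\frac{p}{\max\{p,\,c-p\}}\ \leq\ 1 .
\]
Thus a job that fills at least half of a bag pays for all of it, and a tiny job pays slightly more than the fraction it occupies. The next two lemmas show that shares are large enough to guarantee a packing, and small enough to describe a near-optimal schedule.

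\begin{lemma}\label{lem:pack}
Let $X$ be a set of jobs of size at most $c$ with $\sum_{j\in X}g(p_j,c)\leq z$. Then $X$ can be packed in polynomial time into at most $\lceil z\rceil$ bags of capacity $c$.
\end{lemma}
\begin{proof}
Assume $X\neq\emptyset$. Take the jobs in non-increasing order of size, and start a new bag whenever the next job does not fit into the current one. Suppose that a bag with contents of total size $V$ is closed because a job of size $p'$ does not fit. Every size $p$ in this bag satisfies $p\leq V$ and $c-p\leq c-p'<V$, so $g(p,c)\geq p/V$. The shares in a closed bag therefore add up to at least $1$. The last bag has positive total share, so fewer than $z$ bags are closed, and at most $\lceil z\rceil$ are used.
\qed\end{proof}

\begin{lemma}\label{lem:bags}
Suppose that a machine of speed $s$ has load $\Lambda\leq(1-4\eps)w$ in a schedule $\sigma$, where $w$ is a power. Then its jobs can be packed into disjoint bags of types $(s,w,\cdot,\cdot)$ so that, in every bag, the shares add up to at most $1$ and all jobs start in $\sigma$ before the opening time of the bag.
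\end{lemma}
\begin{proof}
Measure time in units of $\eps^3w$, so that $w=r^3$ and $\Lambda\leq r^3-4r^2$. Since $g(p,c)$ depends only on $p/c$, shares can be computed from processing times and bag lengths. Cut $[0,r^3)$ into $r$ \emph{windows} $[t,t+r^2)$, and associate each job with the window in which it starts.

A job with processing time $\ell>r$ gets its own bag, of length $\lceil\ell\rceil$. The other jobs of a window, if there are any, get one common bag of length $\lceil\ell\rceil+r$, where $\ell$ is now their total processing time. In this bag a job with processing time $\ell'\leq r$ has share at most $\ell'/(\lceil\ell\rceil+r-\ell')\leq\ell'/\ell$. So in both kinds of bags the shares add up to at most $1$. There are at most $r^2$ bags of the first kind and at most $r$ of the second. Hence the unused time in all bags together is at most $r^2+r(r+1)\leq 3r^2$.

Place the bags back to back in the order of their windows, with the last one ending at time $r^3$. All endpoints are integers. Consider a bag of the window $[t,t+r^2)$. This bag and the later ones contain only jobs that $\sigma$ runs within $[t,\Lambda]$, so their total length is at most $\Lambda-t+3r^2$. The opening time of the bag is therefore at least
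\[
r^3-(\Lambda-t+3r^2)\ \geq\ t+r^2 .
\]
This is positive, and it is later than the starting time in $\sigma$ of every job in the bag.
\qed\end{proof}

\section{Guessing}\label{sec:guess}
A \emph{guess} is a pair $(T,s^*)$, where $T\in[p_{\min},3H]$ is a power and $s^*\in S$ is at least $\eps$. It stands for the deadline and the speed of a machine that attains the makespan. The interval $[p_{\min},3H]$ contains $O(r\log(3H/p_{\min}))$ powers, so the number of guesses is polynomial in $|I|$ and $r$, and we try them all. For a given guess, let $W$ be the set of powers in $[p_{\min},T]$. From now on $w$ ranges over $W$, and $\beta$ ranges over the types with deadline in $W$.

\section{The mixed-integer linear program}\label{sec:milp}
\paragraph{The requirement functions.}
List the requirements of the jobs of size $p$ as $d_{p,1}\leq\dots\leq d_{p,n(p)}$. For $\ell=0,\dots,n(p)$ let $D_p(\ell)=d_{p,1}+\dots+d_{p,\ell}$. This is the least total requirement of $\ell$ jobs of size $p$. Extend $D_p$ to $[0,n(p)]$ by linear interpolation. The slopes are non-negative and non-decreasing, so $D_p$ is non-decreasing and convex, and
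\begin{equation}\label{eq:convex}
D_p(\xi)=\max_{1\leq\ell\leq n(p)}\bigl\{D_p(\ell)+d_{p,\ell}\,(\xi-\ell)\bigr\}.
\end{equation}

\paragraph{The variables.}
All variables are non-negative. The variable $y_{sw}$ counts the machines of speed $s$ with deadline $w$, and $z_\beta$ counts the bags of type $\beta$. For $p\in P$ with $p\leq c_\beta$, the variable $x_{p\beta}$ counts the jobs of size $p$ in bags of type $\beta$. Sums run only over variables that exist.

The \emph{weight} of $z_\beta$ is $c_\beta$, and the weight of $x_{p\beta}$ is $p$. Such a variable is \emph{heavy} if its weight is at least $\eps^{26}T$, and \emph{light} otherwise. Heavy variables must be integers. The light variables and all $y_{sw}$ are continuous.

\paragraph{The MILP.}
To keep the data rational, put $\gamma_w=(\oeps)^{\lceil\phi\ell\rceil}$ for $w=(\oeps)^\ell$, so that $w^\phi\leq\gamma_w\leq(\oeps)w^\phi$. We minimize
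\[
\psi T+(1-\psi)\sum_{s,w}\gamma_w\,y_{sw}
\]
subject to
\begin{align}
y_{s^*T}&\geq 1, \label{c:guess}\\
\sum_{w}y_{sw}&\leq m(s) &&\forall s\in S, \label{c:machines}\\
\sum_{a,b:\ a\leq\tau<b}z_{(s,w,a,b)}&\leq y_{sw} &&\forall s\in S,\ w\in W,\ \tau=0,\dots,r^3-1, \label{c:overlap}\\
\sum_{p}g(p,c_\beta)\,x_{p\beta}&\leq z_\beta &&\forall\beta, \label{c:share}\\
\sum_{\beta}x_{p\beta}&=n(p) &&\forall p\in P, \label{c:jobs}\\
\sum_{p}D_p\Bigl(\sum_{\beta:\ t_\beta\leq t}x_{p\beta}\Bigr)&\leq Q(t) &&\forall t\geq 0. \label{c:resource}
\end{align}
The left-hand side of \eqref{c:resource} changes only at opening times (one of which is $0$), and $Q$ is non-decreasing. So it suffices to impose \eqref{c:resource} at the opening times. To make it linear, replace each term $D_p(\cdot)$ by a new continuous variable that is required to be at least each of the affine functions in \eqref{eq:convex}. The result is a MILP with a bounded feasible region, whose encoding length is polynomial in $|I|$ and $r$.

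\begin{lemma}\label{lem:weights}
There are $O(r^9\log^3r)$ heavy variables, and the total weight of the light variables is at most $\eps^2T$.
\end{lemma}
\begin{proof}
A variable of type $(s,w,a,b)$ has weight at most $sw$, where $s\leq 1$ and $w\leq T$. If it is heavy, then $s$, $w/T$ and (for $x_{p\beta}$) also $p/T$ lie in $[\eps^{26},1]$. This leaves $O(r\log r)$ choices for each of them, and there are at most $r^6$ pairs $(a,b)$. The first claim follows.

For the second claim we add up the square roots of all weights. The square roots of distinct powers not exceeding $A$ add up to at most $\sqrt A\sum_{\ell\geq0}(\oeps)^{-\ell/2}\leq 3r\sqrt A$, because $(\oeps)^{-1/2}\leq 1-\eps/3$. Thus the variables $z_\beta$ and $x_{p\beta}$ of one type contribute at most $(1+3r)\sqrt{sw}\leq 4r\sqrt{sw}$. Summing over $(a,b)$, $s$ and $w$ gives at most
\[
r^6\cdot 4r\cdot 3r\cdot 3r\sqrt T\ =\ 36r^9\sqrt T\ \leq\ r^{11}\sqrt T .
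\]
A light weight $\omega$ satisfies $\omega\leq\eps^{13}\sqrt T\cdot\sqrt\omega$. Hence the light weights add up to at most $\eps^{13}\sqrt T\cdot r^{11}\sqrt T=\eps^2T$.
\qed\end{proof}

\section{Using the MILP}\label{sec:use}
It remains to pass from schedules to solutions of the MILP and back, with a small loss in each direction.

\begin{theorem}\label{thm:relax}
For every feasible schedule $\sigma$ there is a guess for which the MILP has a solution of value at most $\left(\frac{(\oeps)^3}{1-4\eps}\right)^{\phi}\obj(\sigma)$.
\end{theorem}
\begin{proof}
Let $\sigma'$ be the schedule given by Lemma~\ref{lem:fast}, with loads $\Lambda_i$. The deadline $w_i$ of a non-empty machine $i$ is the least power with $\Lambda_i\leq(1-4\eps)w_i$. Since speeds are at most $1$, $\Lambda_i\leq(\oeps)H$ and $\eps\leq 1/8$, we have
\begin{equation}\label{eq:deadline}
p_{\min}\ \leq\ w_i\ \leq\ \frac{\oeps}{1-4\eps}\,\Lambda_i\ \leq\ 3H .
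\end{equation}
Take a machine of speed at least $\eps$ that attains the makespan, and let $T$ and $s^*$ be its deadline and speed. Then $(T,s^*)$ is a guess, and all $w_i$ belong to $W$.

Apply Lemma~\ref{lem:bags} to each non-empty machine $i$ with $w=w_i$, and let $y$, $z$, $x$ count the resulting machines, bags, and jobs. These values are integers, and \eqref{c:guess}, \eqref{c:machines} and \eqref{c:jobs} are immediate. Constraint \eqref{c:overlap} holds because the bags of one machine are disjoint, and \eqref{c:share} holds because the shares in one bag add up to at most $1$. For \eqref{c:resource}, consider the jobs in the bags that open by time $t$. They all start by time $t$ in $\sigma'$, so their total requirement is at most $Q(t)$. By the definition of $D_p$, it is at least the left-hand side of \eqref{c:resource}.

By \eqref{eq:deadline} and $\gamma_w\leq(\oeps)w^\phi$, the value of this solution is at most $(\oeps)\bigl(\frac{\oeps}{1-4\eps}\bigr)^\phi\obj(\sigma')$. The claim follows from $\obj(\sigma')\leq(\oeps)^\phi\obj(\sigma)$ and $\phi>1$.
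\qed\end{proof}

\subsection{Turning a solution of the MILP into a schedule}

\begin{theorem}\label{thm:convert}
Given a guess and a solution $(x,y,z)$ of its MILP of value $v$, one can construct in polynomial time a feasible schedule of cost at most $(\oeps)^\phi v$.
\end{theorem}
\begin{proof}
The construction has four steps.
\begin{enumerate}
\item \emph{Jobs to types.} For each size $p$, list the jobs of this size in non-decreasing order of requirement. Go through the types in non-decreasing order of opening time, and give type $\beta$ the next $\lfloor x_{p\beta}\rfloor$ jobs of the list. By \eqref{c:jobs} this is possible, and $\sum_\beta(x_{p\beta}-\lfloor x_{p\beta}\rfloor)$ jobs of size $p$ remain. Set them aside.

\item \emph{Jobs to bags.} By \eqref{c:share} and Lemma~\ref{lem:pack}, we can pack the jobs of type $\beta$ into at most $\lceil z_\beta\rceil$ bags of this type. If more than $\lfloor z_\beta\rfloor$ bags are used, delete one of them and set its jobs aside.

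\item \emph{Bags to machines.} For every $s$ and $w$, give deadline $w$ to $\lfloor y_{sw}\rfloor$ machines of speed $s$. By \eqref{c:machines} we can use distinct machines for all pairs. Take the bags of types $(s,w,\cdot,\cdot)$ in non-decreasing order of opening time, and put each on one of these $\lfloor y_{sw}\rfloor$ machines that is free when the bag opens. Such a machine exists, since otherwise $\lfloor y_{sw}\rfloor+1$ of these bags would contain that opening time, contrary to \eqref{c:overlap}. Run the jobs of every bag consecutively from its opening time.

\item \emph{Leftover jobs.} By \eqref{c:guess}, some machine of speed $s^*$ has received deadline $T$. On this machine, run all the jobs that were set aside consecutively from time $T$.
\end{enumerate}

All jobs are now scheduled without overlap. We check \eqref{eq:resource}. For $t\geq T$, constraints \eqref{c:jobs} and \eqref{c:resource} give $Q(t)\geq\sum_pD_p(n(p))=\sum_jd_j$, as needed. For $t<T$, every job that starts by time $t$ was given in Step~1 to a type with $t_\beta\leq t$. The jobs of size $p$ given to these types form a prefix of their list. So the consumption up to time $t$ is at most
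\[
\sum_pD_p\Bigl(\sum_{\beta:\ t_\beta\leq t}\lfloor x_{p\beta}\rfloor\Bigr)\ \leq\ \sum_pD_p\Bigl(\sum_{\beta:\ t_\beta\leq t}x_{p\beta}\Bigr)\ \leq\ Q(t).
\]

Finally we bound the cost. The total size set aside is at most $p$ for each non-integral $x_{p\beta}$, plus $c_\beta$ for each non-integral $z_\beta$. These variables are light, so by Lemma~\ref{lem:weights} this total is at most $\eps^2T$. As $s^*\geq\eps$, the jobs of Step~4 end by time $(\oeps)T$. Thus every machine with deadline $w$ has load at most $(\oeps)w$, and machines without a deadline are empty. The cost is at most
\[
\psi(\oeps)T+(1-\psi)\sum_{s,w}\lfloor y_{sw}\rfloor(\oeps)^\phi w^\phi\ \leq\ (\oeps)^\phi v ,
\]
as claimed.
\qed\end{proof}

\paragraph{Summary of the scheme.}
Round the instance, solve the MILP for every guess, and apply Theorem~\ref{thm:convert} to a solution of least value. By Proposition~\ref{prop:round} and Theorems~\ref{thm:relax} and~\ref{thm:convert}, the output is feasible for the original instance, and its cost exceeds that of any feasible schedule by a factor of at most
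\[
\left(\frac{(\oeps)^6}{1-4\eps}\right)^{\phi}\ \leq\ \exp(14\phi\eps),
\]
where we used $1/(1-4\eps)\leq1+8\eps$. For a target accuracy $\delta\in(0,1]$, choose $r=\lceil28\phi/\delta\rceil$. The factor is then at most $\exp(\delta/2)\leq1+\delta$.

By Lemma~\ref{lem:weights} and the theorem of Lenstra and Kannan, each MILP is solved in time $2^{O(r^9\log^4r)}|I|^{O(1)}$. The number of guesses and the time for all other steps are polynomial in $|I|$ and $r$. Since $\phi$ is a constant, we have proved the following.

\begin{theorem}\label{thm:main}
There is an EPTAS for \prob. For every $\delta\in(0,1]$, it finds a feasible schedule of cost at most $1+\delta$ times the optimum in time $2^{O(\delta^{-9}\log^4(2/\delta))}\cdot|I|^{O(1)}$.
\end{theorem}

\begin{thebibliography}{99}

\bibitem{Afrati99}
Afrati, F., et al.: Approximation schemes for minimizing average weighted completion time with release dates. In: Proc.\ 40th FOCS, pp.\ 32--43 (1999)

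\bibitem{BC81}
Baker, B.S., Coffman, Jr., E.G.: A tight asymptotic bound for next-fit-decreasing bin-packing. SIAM J.\ Algebraic Discrete Methods \textbf{2}(2), 147--152 (1981)

\bibitem{BBJMS23}
Berndt, S., Brinkop, H., Jansen, K., Mnich, M., Stamm, T.: New support size bounds for integer programming, applied to makespan minimization on uniformly related machines. arXiv:2305.08432 (2023)

\bibitem{CR82}
Carlier, J., Rinnooy Kan, A.H.G.: Scheduling subject to nonrenewable-resource constraints. Oper.\ Res.\ Lett.\ \textbf{1}(2), 52--55 (1982)

\bibitem{EL14}
Epstein, L., Levin, A.: An efficient polynomial time approximation scheme for load balancing on uniformly related machines. Math.\ Program.\ \textbf{147}, 1--23 (2014)

\bibitem{Gyorgyi17}
Gy\"orgyi, P.: A PTAS for a resource scheduling problem with arbitrary number of parallel machines. Oper.\ Res.\ Lett.\ \textbf{45}(6), 604--609 (2017)

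\bibitem{GK17}
Gy\"orgyi, P., Kis, T.: Approximation schemes for parallel machine scheduling with non-renewable resources. European J.\ Oper.\ Res.\ \textbf{258}(1), 113--123 (2017)

\bibitem{HS88}
Hochbaum, D.S., Shmoys, D.B.: A polynomial approximation scheme for scheduling on uniform processors: using the dual approximation approach. SIAM J.\ Comput.\ \textbf{17}(3), 539--551 (1988)

\bibitem{Jansen10}
Jansen, K.: An EPTAS for scheduling jobs on uniform processors: using an MILP relaxation with a constant number of integral variables. SIAM J.\ Discrete Math.\ \textbf{24}(2), 457--485 (2010)

\bibitem{Jansen26}
Jansen, K.: An EPTAS for makespan minimization on uniform machines. arXiv:2612.07761 (2026)

\bibitem{JL21}
Jaykrishnan, G., Levin, A.: EPTAS for load balancing problem on parallel machines with a non-renewable resource. arXiv:2108.04071 (2021)

\bibitem{Kannan87}
Kannan, R.: Minkowski's convex body theorem and integer programming. Math.\ Oper.\ Res.\ \textbf{12}(3), 415--440 (1987)

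\bibitem{KL19}
Kones, I., Levin, A.: A unified framework for designing EPTAS for load balancing on parallel machines. Algorithmica \textbf{81}(7), 3025--3046 (2019)

\bibitem{Lenstra83}
Lenstra, Jr., H.W.: Integer programming with a fixed number of variables. Math.\ Oper.\ Res.\ \textbf{8}(4), 538--548 (1983)

\bibitem{Slowinski84}
S{\l}owi\'nski, R.: Preemptive scheduling of independent jobs on parallel machines subject to financial constraints. European J.\ Oper.\ Res.\ \textbf{15}(3), 366--373 (1984)

\bibitem{SW92}
Sousa, J.P., Wolsey, L.A.: A time indexed formulation of non-preemptive single machine scheduling problems. Math.\ Program.\ \textbf{54}, 353--367 (1992)

\end{thebibliography}
\end{document}
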